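\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Three-dimensional instability of planar Euler flows]{On the three-dimensional instability of Stuart vortices and other planar Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1982, Pierrehumbert and Widnall found numerically that a row of Stuart vortices has growing three-dimensional normal modes with the same streamwise period as the row. This translative instability is a standard explanation of how mixing layers become three-dimensional. We prove that every Stuart vortex row, at every nonzero spanwise wavenumber, has infinitely many purely growing modes with the translative symmetry. The proof gives an extension of Rayleigh's centrifugal criterion to reflection-symmetric planar flows with streamlines of arbitrary shape. In this class, a single saddle point with nonzero vorticity forces infinitely many unstable eigenvalues of the three-dimensional Euler equation at each nonzero spanwise wavenumber.
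\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
A steady planar flow of an ideal fluid is also a steady three-dimensional flow, and it may be stable in the plane while unstable in space. For straight or circular streamlines, the search for growing three-dimensional modes reduces to an ordinary differential equation. No such reduction is available for other flows, and our knowledge of their modes comes largely from computation and formal asymptotics. In this paper we construct growing modes for a large class of such flows, including the classical model of a rolled-up mixing layer.

Let $M$ be the torus $\T^2$, the cylinder $\T\times\R$ or the plane $\R^2$, where $\T=\R/2\pi\mathbb Z$. A steady planar Euler flow with stream function $\psi$ satisfies
\[
U=(\psi_y,-\psi_x),\qquad \Omega=-\Delta\psi,\qquad D\Omega=0,\qquad\text{where }D=U\cdot\nabla .
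\]
We linearize the Euler equation on $M\times\R$ at $(U,0)$. For a spanwise wavenumber $k\ne0$, we look for velocity and pressure perturbations
\[
e^{\lambda t}\bigl(u(x,y)\cos kz,\ w(x,y)\sin kz\bigr),\qquad e^{\lambda t}p(x,y)\cos kz,
\]
where $u=(u_1,u_2)$. They satisfy
\begin{equation}\label{mode}
(\lambda+D)u+(u\cdot\nabla)U+\nabla p=0,\qquad
(\lambda+D)w=kp,\qquad \dv u+kw=0 .
\end{equation}
We call $\lambda$ an \emph{unstable eigenvalue} if $\operatorname{Re}\lambda>0$ and \eqref{mode} has a nonzero solution
\[
(u,w,p)\in H^1(M)\times L^2(M)\times H^1(M).
\]
Such a solution is a \emph{growing mode}. The multiplicity of $\lambda$ is the dimension of the space of solutions.

\subsubsection{Stuart vortices and the translative instability}
The vortex rows of Stuart \cite{Stuart} are the steady flows on $\T\times\R$ given by
\begin{equation}\label{stuart}
\psi=\ln(\cosh y+\epsilon\cos x),\qquad \Omega=-(1-\epsilon^2)e^{-2\psi},\qquad 0<\epsilon<1 .
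\end{equation}
Liao, Lin and Zhu \cite{LLZ} proved that they are spectrally and orbitally stable under planar perturbations of period $2\pi$ in $x$.

The computations of Pierrehumbert and Widnall \cite{PW} show a different picture in three dimensions. They found a non-oscillatory growing mode of period $2\pi$ in $x$, over a broad range of $k$, in which all the vortices bend in phase. Its horizontal velocity has the symmetry $u(-x,-y)=u(x,y)$ of an infinitesimal translation of the row, and they called it the translative instability. Further computations are in \cite{KP}.

The available theory for this phenomenon concerns short waves. Elliptical streamlines amplify three-dimensional waves \cite{Bayly86,P86}, and so do hyperbolic stagnation points \cite{FV,LH}. The rigorous form of this theory bounds the growth of the linearized evolution from below, using wave packets whose wavelength tends to zero. It does not produce eigenvalues at a prescribed $k$. We know of no earlier proof that \eqref{mode} has an unstable eigenvalue for the flows \eqref{stuart}.

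\subsubsection{Centrifugal instability}
A circular vortex is unstable if the square of its circulation decreases outward somewhere \cite{Rayleigh}. Sturm--Liouville theory then gives growing modes for each $k\neq0$ \cite{Synge}. For a recent rigorous construction of non-axisymmetric modes of circular vortices with axial flow, see \cite{AO}.

Bayly \cite{Bayly88} extended Rayleigh's criterion to convex closed streamlines, and Sipp and Jacquin \cite{SJ} gave a pointwise criterion along a streamline. In both works the modes are obtained by an asymptotic expansion as $k\to\infty$. For shear flows carrying a wave of small amplitude, Craik \cite{Craik} derived an instability to streamwise vortices by averaging. The mechanism behind our results is of the same kind. We require neither short waves, nor small amplitude, nor a sign condition on the curvature of the streamlines.

\subsection{Main results}

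\subsubsection{Main result for Stuart vortices}
Our first theorem covers the whole family \eqref{stuart} and all spanwise wavenumbers.

\begin{theorem}\label{thm-stuart}
Let $0<\epsilon<1$ and $\sigma\in\{1,-1\}$. For every $k\neq0$, the flow \eqref{stuart} has infinitely many positive eigenvalues with growing modes satisfying
\begin{equation}\label{class}
u(-x,-y)=\sigma u(x,y).
\end{equation}
Listed with multiplicity, they form a sequence $\lambda_1(k)\ge\lambda_2(k)\ge\cdots$ tending to $0$. For every $k_0>0$ there is $c=c(\epsilon,k_0)>0$ such that
\begin{equation}\label{rate}
\lambda_n(k)\ge \frac{c\,|k|}{n}\qquad\text{for all } n\ge1\text{ and } 0<|k|\le k_0 .
\end{equation}
\end{theorem}

The case $\sigma=1$ is the translative class. Thus the instability has no threshold in $\epsilon$ or in $k$, and its growth rate for long spanwise waves is at least of order $|k|$.

\subsubsection{Main results for general planar flows}
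We consider smooth steady flows under three assumptions.

\smallskip
\noindent\textbf{(H1)} The derivatives of $\psi$ of each positive order are bounded. There are finitely many critical points, all nondegenerate. If $M$ is not compact, then $|\psi|\to\infty$ at infinity.

\smallskip
By a \emph{closed streamline} we mean a nonconstant periodic orbit of $U$ in $M$, contractible or not. Under (H1), almost every point lies on one, and we denote its period by $T$. Away from the critical points we have
\[
\nabla\Omega=\gamma\nabla\psi,
\]
where $\gamma$ is constant along streamlines.

\smallskip
\noindent\textbf{(H2)} The reflection $r(x,y)=(-x,y)$ preserves $\psi$ and maps each closed streamline to itself.

\smallskip
\noindent\textbf{(H3)} If $M$ is not compact, the weight
\[
\rho=\bigl(|\Omega|+|\gamma|^{1/2}\bigr)(1+T)^2
\]
tends to $0$ at infinity.

\smallskip
Let $q=|\nabla\psi|$ be the speed, and let $\kappa=\dv(\nabla\psi/q)$ be the signed curvature of the streamlines. To a closed streamline $\Gamma$ we attach the discriminant
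\begin{equation}\label{disc}
\Phi(\Gamma)=\Delta\psi\big|_\Gamma\,\oint_\Gamma\frac{\kappa}{q^2}\,dl .
\end{equation}
It is unchanged when $\psi$ is replaced by $-\psi$. We also regard $\Phi$ as a function on $M$, and write $\Phi_-=\max(-\Phi,0)$. Let $N_k(\lambda)$ be the number of eigenvalues in $(\lambda,\infty)$, counted with multiplicity.

\begin{theorem}\label{thm-general}
Assume \textup{(H1)--(H3)}, and suppose that $\Phi<0$ on at least one closed streamline. Then for every $k\ne0$ the positive eigenvalues form an infinite sequence $\lambda_1(k)\ge\lambda_2(k)\ge\cdots$ tending to $0$. They satisfy \eqref{rate} with $c=c(\psi,k_0)>0$. Moreover,
\begin{equation}\label{weyl}
\liminf_{\lambda\to0^+}\lambda N_k(\lambda)\ge\frac{|k|}{\pi}\int_M\frac{\sqrt{2\Phi_-}}{T^{3/2}}\,dx\,dy .
\end{equation}
\end{theorem}

For circular streamlines, $\Phi<0$ is Rayleigh's condition. It also holds on a convex streamline across which the magnitude of the circulation has negative outward derivative, which is the situation of \cite{Bayly88}. Since \eqref{disc} involves only an average of the curvature, the criterion has the following further consequence.

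\begin{theorem}\label{thm-saddle}
Assume \textup{(H1)--(H3)}. If $\psi$ has a saddle point at which $\Omega\ne0$, then all conclusions of Theorem \ref{thm-general} hold.
\end{theorem}

For example, Theorem \ref{thm-saddle} applies to $\psi=\cos y+\epsilon\cos x$ on $\T^2$ for all $0<\epsilon<1$.

\begin{remark}
All unstable eigenvalues are isolated and have finite multiplicity. The velocity, the pressure and the spanwise vorticity $\curl u$ of a growing mode are bounded and continuous. See Lemmas \ref{lem-equiv} and \ref{lem-fredholm}.

Our results concern the linearized equation. We do not prove a lower bound for $\lambda_1(k)$ that is uniform as $k\to\infty$, and we do not compute the growth rates found in \cite{PW}.
\end{remark}

\subsection{Main ideas in the proof}

\subsubsection{Reduction to scalar transport}
Vector fields carried by $U$ are stretched exponentially along a separatrix. This obstructs the use of Lagrangian displacements when $\lambda$ is below the rate of strain. We avoid them by expressing the spanwise vorticity and the Bernoulli function through the resolvent of the scalar operator $D$, which is skew-adjoint. The eigenvalue problem becomes an equation of the form identity plus compact on $H(\dv)$, valid in the whole half-plane $\operatorname{Re}\lambda>0$.

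\subsubsection{Counting by parity}
For real $\lambda$, the reflection turns this equation into a symmetric one, and we follow its inertia as $\lambda$ decreases from infinity. Continuation in the growth rate was used for planar perturbations by Lin \cite{Lin}. Splitting the linearized Euler equation by parity in order to count unstable modes is done in \cite{LLZ}, within the framework of \cite{LZ}.

In our problem the symmetric form has infinitely many directions of each sign, so we count relative to the odd fields. Odd functions have zero average on every streamline. This gives control of the odd fields, outside a finite-dimensional space, uniformly as $\lambda\to0$.

\subsubsection{Test fields}
The additional negative directions are even fields that move fluid across the streamlines and oscillate rapidly in $\psi$. They represent thin rolls aligned with the flow. Their own contribution and their interaction with the odd fields are both of order $\lambda^{-2}$, and the sum of the two is governed by $\Phi$.

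\medskip
Section \ref{sec-reduction} carries out the reduction, and Section \ref{sec-parity} develops the counting argument. Theorem \ref{thm-general} is proved in Section \ref{sec-criterion}. Theorems \ref{thm-stuart} and \ref{thm-saddle} are proved in Section \ref{sec-appl}.

\section{Fredholm formulation of the eigenvalue problem}\label{sec-reduction}

We assume (H1)--(H3) throughout Sections \ref{sec-reduction}--\ref{sec-criterion}. We write $\|\cdot\|$ for the $L^2(M)$ norm and $\langle f,g\rangle=\int_M f\cdot g$. We also use
\[
a^\perp=(-a_2,a_1),\qquad \nabla^\perp=(-\partial_y,\partial_x),\qquad \curl u=\partial_xu_2-\partial_yu_1,
\]
so that $U^\perp=\nabla\psi$.

Differentiating $D\Omega=0$ at a nondegenerate critical point of $\psi$ shows that $\nabla\Omega$ vanishes there. Hence $\gamma$ is locally bounded, and by (H3) it is bounded.

Let $X_t$ be the flow of $U$, which preserves area. The operator $D$, with domain $\{f\in L^2:U\cdot\nabla f\in L^2\}$, is skew-adjoint. For $\operatorname{Re}\lambda>0$, set
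\[
R_\lambda f=(\lambda+D)^{-1}f=\int_0^\infty e^{-\lambda t}f\circ X_{-t}\,dt .
\]
This operator has norm at most $1/\operatorname{Re}\lambda$ on every $L^s$ and on the space $C_b$ of bounded continuous functions. It commutes with multiplication by bounded functions that are constant along streamlines.

\subsection{The dispersion form}
Let $V=\{u\in L^2(M)^2:\dv u\in L^2(M)\}$. For $u,v\in V$, put
\[
d_u=\dv u,\qquad \beta_u=u\cdot\nabla\psi,\qquad (u,v)_k=\langle u,v\rangle+k^{-2}\langle d_u,d_v\rangle .
\]
The corresponding norms $\|\cdot\|_k$ are equivalent, and
\begin{equation}\label{norms}
\|u\|_1\le\max(1,k_0)\|u\|_k\qquad\text{for }0<|k|\le k_0 .
\end{equation}
Define
\begin{equation}\label{Q}
\begin{split}
Q_\lambda(u,v)=(u,v)_k+\frac1\lambda\Bigl[&\langle\Omega u^\perp,v\rangle
-\langle R_\lambda(\Omega d_u+\gamma\beta_u),\beta_v\rangle\\
&-\langle\Omega R_\lambda\beta_u,d_v\rangle\Bigr].
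\end{split}
\end{equation}
We use real fields when $\lambda$ is real, and the complex bilinear extension otherwise. By $\ker Q_\lambda$ we mean the set of $u\in V$ such that $Q_\lambda(u,v)=0$ for all $v\in V$.

\begin{lemma}\label{lem-equiv}
Let $\operatorname{Re}\lambda>0$. The map $(u,w,p)\mapsto u$ is an isomorphism from the space of solutions of \eqref{mode} in $H^1\times L^2\times H^1$ onto $\ker Q_\lambda$. For each such solution, $u$, $w$, $p$ and $\curl u$ are bounded and continuous.
\end{lemma}

\begin{proof}
Put $\omega=\curl u$ and $b=p+U\cdot u$. After eliminating $w=-d_u/k$, the system \eqref{mode} becomes
\begin{gather}
\lambda u+\omega\nabla\psi+\Omega u^\perp+\nabla b=0,\label{bern}\\
(\lambda+D)d_u=-k^2p.\label{deq}
\end{gather}
In particular, $u$ determines $w$ and $p$. Take the curl of \eqref{bern} and its scalar product with $U$. Since $u^\perp\cdot U=-\beta_u$, we obtain
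\begin{equation}\label{two}
(\lambda+D)\omega=-\dv(\Omega u),\qquad (\lambda+D)b=\lambda p+\Omega\beta_u .
\end{equation}
Together with \eqref{deq}, these give
\begin{equation}\label{omb}
\omega=-R_\lambda(\Omega d_u+\gamma\beta_u),\qquad b=-\lambda k^{-2}d_u+\Omega R_\lambda\beta_u .
\end{equation}
Testing \eqref{bern} with $v\in V$ and inserting \eqref{omb} yields $\lambda Q_\lambda(u,v)=0$.

Conversely, let $u\in\ker Q_\lambda$, and define $\omega,b\in L^2$ by \eqref{omb}. Then \eqref{bern} holds in distributions, so $b\in H^1$. The curl of \eqref{bern} reads
\[
\lambda\curl u+D\omega+\dv(\Omega u)=0,
\]
and hence $\curl u=\omega$ by the definition of $\omega$. Thus $u\in H^1$ and $p:=b-U\cdot u\in H^1$. The second identity in \eqref{two} again follows from \eqref{bern}. Comparing it with the definition of $b$ gives \eqref{deq}.

For the last assertion, the divergence of the first equation in \eqref{mode} gives
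\[
(k^2-\Delta)p=2\sum_{i,j}\partial_iU_j\,\partial_ju_i\in L^2 .
\]
So $p\in H^2\subset C_b$, and $w=kR_\lambda p\in C_b\cap L^2$. Since $u\in L^4$, \eqref{omb} gives $\omega\in L^4$. Therefore $u\in W^{1,4}\subset C_b$, and \eqref{omb} then gives $\omega\in C_b$.
\end{proof}

\subsection{Compactness}
The identity $\Delta u=\nabla\dv u+\nabla^\perp\curl u$ gives, for $u\in V$, the decomposition
\begin{equation}\label{dec}
\begin{gathered}
u=\nabla^\perp\varphi+\zeta,\\
\varphi=-(1-\Delta)^{-1}\curl u,\qquad \zeta=(1-\Delta)^{-1}(u-\nabla d_u).
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{dec2}
\|\varphi\|_{H^1}+\|\zeta\|_{H^1}\le C\|u\|_1,\qquad \beta_u=D\varphi+\beta_\zeta .
\end{equation}
We introduce the seminorm
\[
[u]=\|\rho\varphi\|+\|\rho\zeta\|.
\]

\begin{lemma}\label{lem-compact}
The map $u\mapsto(\rho\varphi,\rho\zeta)$ is compact from $V$ to $L^2$.
\end{lemma}

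\begin{proof}
Let $c_1,\dots,c_\ell$ be the critical values of $\psi$. For regular values $c$ in a bounded set, the Morse lemma shows that the sum of the periods of the components of $\{\psi=c\}$ satisfies
\[
\int_{\{\psi=c\}}\frac{dl}{q}\le C\Bigl(1+\sum_j\bigl|\ln|c-c_j|\bigr|\Bigr).
\]
By the coarea formula, $T\in L^s_{\rm loc}$ for all $s<\infty$. Hence $\rho\in L^4_{\rm loc}$. The embedding $H^1\subset L^4$ is compact on bounded sets, and $\rho\to0$ at infinity. So multiplication by $\rho$ is compact from $H^1$ to $L^2$, and \eqref{dec2} completes the proof.
\end{proof}

\begin{lemma}\label{lem-fredholm}
Fix $k\ne0$ and write $Q_\lambda(u,v)=((I+K_\lambda)u,v)_k$. Then $K_\lambda$ is compact, depends analytically on $\lambda$ in $\operatorname{Re}\lambda>0$, and tends to $0$ in norm as $\operatorname{Re}\lambda\to\infty$. Consequently, the unstable eigenvalues have finite multiplicity and no accumulation point in $\operatorname{Re}\lambda>0$. In particular, $N_k(\lambda)<\infty$ for all $\lambda>0$.
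\end{lemma}

\begin{proof}
Analyticity and decay follow from \eqref{Q} and the bound on $R_\lambda$. Since $u^\perp=-\nabla\varphi+\zeta^\perp$ and $|\Omega|+|\nabla\Omega|\le C\rho$, we have
\[
|\langle\Omega u^\perp,v\rangle|=|\langle\varphi,\dv(\Omega v)\rangle+\langle\Omega\zeta^\perp,v\rangle|\le C[u]\,\|v\|_1 .
\]
By \eqref{dec2},
\[
R_\lambda\beta_u=\varphi-\lambda R_\lambda\varphi+R_\lambda\beta_\zeta .
\]
The weight $|\Omega|+|\gamma|$ commutes with $R_\lambda$ and is at most $C\rho$. Hence
\[
\bigl\|(|\Omega|+|\gamma|)R_\lambda\beta_u\bigr\|\le C_\lambda[u].
\]
The same estimate holds for the transpose $(\lambda-D)^{-1}$ of $R_\lambda$. We use it for $\beta_v$ in the middle term of the bracket in \eqref{Q}. This gives
\[
|(K_\lambda u,v)_k|\le C_\lambda\bigl([u]\,\|v\|_1+\|u\|_1[v]\bigr).
\]
If $u_j\rightharpoonup0$, then $v_j=\overline{K_\lambda u_j}\rightharpoonup0$, and $[u_j]+[v_j]\to0$ by Lemma \ref{lem-compact}. So $K_\lambda u_j\to0$, which proves compactness. The remaining claims follow from Lemma \ref{lem-equiv} and the analytic Fredholm theorem.
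\end{proof}

\section{Reflection symmetry and the count of real eigenvalues}\label{sec-parity}

From now on $\lambda>0$, and all fields are real.

\subsection{Parity decomposition}
Define
\[
(\Sigma u)(x,y)=\bigl(-u_1(-x,y),\,u_2(-x,y)\bigr),\qquad V_\pm=\{u\in V:\Sigma u=\pm u\}.
\]
Then $V=V_+\oplus V_-$, and the sum is orthogonal for every $k$. The functions $d_u$ and $\beta_u$ are even in $x$ for $u\in V_+$, and odd in $x$ for $u\in V_-$.

The reflection $r$ reverses the flow, so it conjugates $R_\lambda$ to its transpose. It also changes the sign of $\langle\Omega u^\perp,v\rangle$. Therefore
\[
Q_\lambda(\Sigma u,\Sigma v)=Q_\lambda(v,u).
\]
It follows that the form
\[
B_\lambda(u,v)=Q_\lambda(u,\Sigma v)
\]
is symmetric. It has the same kernel as $Q_\lambda$. Writing $B_\lambda(u)=B_\lambda(u,u)$, we have, for $u\in V_+$ and $v\in V_-$,
\begin{equation}\label{blocks}
B_\lambda(u+v)=Q_\lambda(u,u)-2Q_\lambda(u,v)-Q_\lambda(v,v).
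\end{equation}
Let $S_\lambda=(\lambda^2-D^2)^{-1}$. The symmetric part of $R_\lambda$ is $\lambda S_\lambda$, and hence
\begin{equation}\label{diag}
Q_\lambda(u,u)=\|u\|_k^2-\langle S_\lambda\beta_u,\,2\Omega d_u+\gamma\beta_u\rangle,\qquad u\in V.
\end{equation}

\subsection{A uniform bound for odd fields}

\begin{lemma}\label{lem-odd}
Let $k_0,\delta>0$. There is a closed subspace $W_-\subset V_-$ of finite codimension such that
\[
Q_\lambda(v,v)\ge(1-\delta)\|v\|_k^2
\]
for all $v\in W_-$, all $\lambda>0$ and all $0<|k|\le k_0$.
\end{lemma}

\begin{proof}
Let $v\in V_-$, and write $v=\nabla^\perp\varphi+\zeta$ as in \eqref{dec}. Then $\zeta\in V_-$, so $\beta_\zeta$ is odd. By (H2), it has zero time average on almost every closed streamline.

On a closed streamline, $D$ is differentiation with respect to time on a circle of length $T$. Thus $S_\lambda$ acts there as the Fourier multiplier $(\lambda^2+\nu^2)^{-1}$, where $\nu\in(2\pi/T)\mathbb Z$. The zero frequency is absent from both $D\varphi$ and $\beta_\zeta$, and $|\nu|^{-1}\le T$ for all other frequencies. In the $L^2(dt)$ norm on the streamline, we therefore have
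\[
|S_\lambda\beta_v|\le T|\varphi|+T^2|\beta_\zeta|,\qquad
|S_\lambda^{1/2}\beta_v|\le|\varphi|+T|\beta_\zeta| .
\]
Multiply these inequalities by $|\Omega|$ and $|\gamma|^{1/2}$, respectively. Then square and integrate over the streamlines, using $dx\,dy=dt\,d\psi$. We obtain
\[
\|\Omega S_\lambda\beta_v\|+\bigl\||\gamma|^{1/2}S_\lambda^{1/2}\beta_v\bigr\|\le C[v],
\]
with $C$ independent of $\lambda$ and $k$. By \eqref{diag},
\[
Q_\lambda(v,v)\ge\|v\|_k^2-C[v]\,\|v\|_1-C[v]^2 .
\]
By Lemma \ref{lem-compact}, for every $\tau>0$ we have $[v]\le\tau\|v\|_1$ on a closed subspace of finite codimension. Choose $\tau$ small and use \eqref{norms}.
\end{proof}

\subsection{A counting lemma}

\begin{lemma}\label{lem-count}
Fix $k\neq0$ and $\lambda_0>0$. Let $W_-\subset V_-$ be closed and of finite codimension $m$, and let $W_+\subset V_+$ be finite-dimensional. If $B_{\lambda_0}(u)<0$ for all nonzero $u\in W_+\oplus W_-$, then
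\[
N_k(\lambda_0)\ge\dim W_+-m .
\]
\end{lemma}

\begin{proof}
Put $B_\infty(u,v)=(u,\Sigma v)_k$. By Lemma \ref{lem-fredholm}, the forms $B_\lambda-B_\infty$, for $\lambda\in[\lambda_0,\infty]$, are represented by a norm-compact family of compact operators. We can therefore choose finite-dimensional spaces $E_\pm\subset V_\pm$ with
\[
W_+\subset E_+,\qquad V_-\ominus W_-\subset E_-,
\]
such that these operators have norm at most $1/2$ on the orthogonal complement of $E=E_+\oplus E_-$. Then $B_\lambda$ is invertible as a form on $E^\perp$, and it is positive on $E^\perp\cap V_+$.

For $u\in E$, let $v=v(u,\lambda)\in E^\perp$ be the unique solution of
\[
B_\lambda(u+v,v')=0\qquad\text{for all }v'\in E^\perp .
\]
Set $b_\lambda(u)=B_\lambda(u+v)$. This is a quadratic form on $E$. It depends continuously on $\lambda\in[\lambda_0,\infty]$, and its kernel is isomorphic to $\ker B_\lambda$. The form $b_\infty$ is nondegenerate and has exactly $\dim E_-$ negative eigenvalues.

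Write $v=v_++v_-$ with $v_\pm\in E^\perp\cap V_\pm$. Then $v_-\in W_-$, and
\[
B_\lambda(u+v_-)=b_\lambda(u)+B_\lambda(v_+)\ge b_\lambda(u).
\]
By the hypothesis, $b_{\lambda_0}$ is thus negative definite on $W_+\oplus(E_-\cap W_-)$. This space has dimension $\dim E_-+n$, where $n=\dim W_+-m$.

We may assume $n\ge1$. List the eigenvalues of $b_\lambda$ in increasing order. Those with indices $\dim E_-+1,\dots,\dim E_-+n$ are negative at $\lambda_0$ and positive at $\infty$. Each of them vanishes somewhere in $(\lambda_0,\infty)$. Hence
\[
\sum_{\lambda>\lambda_0}\dim\ker B_\lambda\ge n,
\]
and Lemma \ref{lem-equiv} gives the claim.
\end{proof}

\section{A centrifugal instability criterion}\label{sec-criterion}

\subsection{Test fields on bands of streamlines}
A \emph{band} is a compact annulus filled by closed streamlines $\Gamma_c\subset\{\psi=c\}$, one for each $c$ in a compact interval. Let $\mathcal A$ be a finite union of disjoint bands, and let $I$ be the disjoint union of their parameter intervals. We identify functions on $I$, such as $T$, $\Omega$ and $\Phi$, with functions on $\mathcal A$ that are constant along streamlines. A prime denotes $d/dc$, so that $\Omega'=\gamma$. The norm of $L^2(I)$ is written $\|\cdot\|_I$.

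\begin{lemma}\label{lem-period}
Let $J(c)=\oint_{\Gamma_c}q^{-3}\,dl$. Then
\[
\Omega^2J-\Omega T'=2\Phi .
\]
\end{lemma}

\begin{proof}
Let $\mathbf n=\nabla\psi/q$. From $-\Omega=\dv(q\mathbf n)=\mathbf n\cdot\nabla q+\kappa q$, we get
\[
\dv\frac{\mathbf n}{q}=\frac{2\kappa}{q}+\frac{\Omega}{q^2}.
\]
The period $T$ is the flux of $\mathbf n/q$ through $\Gamma_c$. The divergence theorem and the coarea formula give
\[
T'=2\oint_{\Gamma_c}\frac{\kappa}{q^2}\,dl+\Omega J .
\]
Multiply by $\Omega=-\Delta\psi$ and compare with \eqref{disc}.
\end{proof}

By (H2), the reflection $r$ maps each $\Gamma_c$ to itself and reverses its orientation. Hence $\Gamma_c$ meets a line fixed by $r$. The intersection is transversal, because $\psi_x=0$ on that line. Choose an intersection point $a(c)$ depending smoothly on $c$, and use the coordinates
\[
(c,s)\longmapsto X_{sT(c)}(a(c)),\qquad s\in\R/\mathbb Z .
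\]
In these coordinates the area element is $T\,dc\,ds$, and $r$ is the map $s\mapsto-s$. So the smooth vector field $e=T^{-1}\partial_c$ on $\mathcal A$ satisfies
\[
\dv e=0,\qquad e\cdot\nabla\psi=\frac1T,\qquad \Sigma e=e .
\]
For $F\in H_0^1(I)$, let $u_F=Fe$ on $\mathcal A$ and $u_F=0$ elsewhere. Then $u_F\in V_+$, and
\begin{equation}\label{uF}
\beta_{u_F}=\frac FT,\qquad d_{u_F}=\frac{F'}{T},\qquad \|u_F\|^2\le C_0\|F\|_I^2,
\end{equation}
where $C_0$ depends only on the bands.

\subsection{Reduction to a Sturm--Liouville form}
For $\eta>0$, consider the following form on $H^1_0(I)$:
\[
\mathfrak a(F)=\int_I\left\{\frac{(F')^2}{k^2T}+\left[C_0+\frac1{\lambda^2}\Bigl(\frac{2\Phi}{T^2}+\eta\Bigr)\right]F^2\right\}dc .
\]
Let $n^-(\mathfrak a)$ be the largest dimension of a subspace on which it is negative definite.

\begin{proposition}\label{prop-main}
Given $\mathcal A$, $\eta$ and $k_0$, there is an integer $m$ such that
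\[
N_k(\lambda)\ge n^-(\mathfrak a)-m\qquad\text{for all }\lambda>0\text{ and } 0<|k|\le k_0 .
\]
\end{proposition}

\begin{proof}
The constants $C$ below depend only on $\psi$, $\mathcal A$ and $k_0$.

\smallskip
\noindent\textbf{Step 1. The diagonal term.}
The functions $\beta_{u_F}$ and $d_{u_F}$ lie in $\ker D$. Therefore
\[
\langle S_\lambda\beta_{u_F},2\Omega d_{u_F}+\gamma\beta_{u_F}\rangle
=\frac1{\lambda^2}\int_I\frac{(\Omega F^2)'}{T}\,dc
=\frac1{\lambda^2}\int_I\frac{\Omega T'}{T^2}F^2\,dc .
\]
By \eqref{diag} and \eqref{uF},
\begin{equation}\label{step1}
Q_\lambda(u_F,u_F)\le\int_I\left\{\frac{(F')^2}{k^2T}+\Bigl(C_0-\frac{\Omega T'}{\lambda^2T^2}\Bigr)F^2\right\}dc .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The interaction with odd fields.}
Let $v\in V_-$. The operator $R_\lambda$ acts as multiplication by $1/\lambda$ on $\ker D$. So the last two terms of \eqref{Q} pair even functions with odd ones, and they vanish. Also $(u_F,v)_k=0$. Hence
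\[
Q_\lambda(u_F,v)=\lambda^{-1}\langle\Omega u_F^\perp,v\rangle .
\]
Since $e^\perp\cdot U=-1/T$, we can write
\[
\Omega u_F^\perp=g_F+Fh\nabla\psi,\qquad
g_F=-\frac{\Omega F}{Tq^2}\,U,\qquad h=\frac{\Omega\,e^\perp\cdot\nabla\psi}{q^2}.
\]
Here $h$ is smooth on $\mathcal A$, and
\begin{equation}\label{gF}
\|g_F\|^2=\int_I\frac{\Omega^2J}{T^2}F^2\,dc\le C\|F\|_I^2 .
\end{equation}

Divide $I$ into finitely many intervals of length at most $\theta$. Let $H_\theta\subset H_0^1(I)$ consist of the functions with zero mean on each of these intervals. It has finite codimension, which we call $m_1$. Every $F\in H_\theta$ has a primitive $G$ that vanishes at all endpoints of the partition, and
\[
\|G\|_I\le\theta\|F\|_I .
\]
We have $Fh\nabla\psi=\nabla(Gh)-G\nabla h$, and the extension of $Gh$ by zero belongs to $H^1(M)$. Integrating by parts and using \eqref{norms}, we find
\[
|\langle Fh\nabla\psi,v\rangle|=|\langle G,\,h\,d_v+\nabla h\cdot v\rangle|\le C\theta\|F\|_I\|v\|_k .
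\]
Thus, for $F\in H_\theta$ and $v\in V_-$,
\begin{equation}\label{step2}
|Q_\lambda(u_F,v)|\le\lambda^{-1}\bigl(\|g_F\|+C\theta\|F\|_I\bigr)\|v\|_k .
\end{equation}

\smallskip
\noindent\textbf{Step 3. The count.}
By \eqref{gF}, we can fix $\theta>0$ and $0<\delta<1/2$ so small that
\[
\frac{\bigl(\|g_F\|+C\theta\|F\|_I\bigr)^2}{1-2\delta}\le\|g_F\|^2+\eta\|F\|_I^2\qquad\text{for all }F .
\]
Let $W_-$ be the space given by Lemma \ref{lem-odd}, and let $m_2$ be its codimension. Take $F\in H_\theta$ and $v\in W_-$. By \eqref{blocks}, \eqref{step2} and Young's inequality,
\[
B_\lambda(u_F+v)\le Q_\lambda(u_F,u_F)+\lambda^{-2}\bigl(\|g_F\|^2+\eta\|F\|_I^2\bigr)-\delta\|v\|_k^2 .
\]
Inserting \eqref{step1} and \eqref{gF}, and using Lemma \ref{lem-period}, we arrive at
\[
B_\lambda(u_F+v)\le\mathfrak a(F)-\delta\|v\|_k^2 .
\]
The form $\mathfrak a$ is negative definite on a subspace of $H_\theta$ of dimension at least $n^-(\mathfrak a)-m_1$. Let $W_+$ be its image under the injective map $F\mapsto u_F$. Lemma \ref{lem-count} gives the result with $m=m_1+m_2$, which is independent of $\lambda$ and $k$.
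\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}
Choose a single band $\mathcal A$ and a number $\alpha>0$ such that $2\Phi/T^2\le-2\alpha$ on $\mathcal A$. Take $\eta=\alpha$, and let $m$ be given by Proposition \ref{prop-main}.

For $L\ge1$, the span of the first $L$ Dirichlet sine functions on $I$ satisfies $\|F'\|_I\le CL\|F\|_I$. On this span, for $0<|k|\le k_0$,
\[
\mathfrak a(F)\le\Bigl(\frac{C_1L^2}{k^2}-\frac{\alpha}{\lambda^2}\Bigr)\|F\|_I^2,
\]
with $C_1$ independent of $L$, $k$ and $\lambda$. Hence $n^-(\mathfrak a)\ge L$ when
\[
\lambda=\frac{c_0|k|}{L},\qquad c_0=\sqrt{\frac{\alpha}{2C_1}} .
\]
With $L=m+n$, Proposition \ref{prop-main} gives at least $n$ eigenvalues larger than
\[
\frac{c_0|k|}{m+n}\ge\frac{c_0}{m+1}\,\frac{|k|}{n}.
\]
This proves \eqref{rate}. Since $k_0$ is arbitrary, there are infinitely many positive eigenvalues for every $k\ne0$. By Lemma \ref{lem-fredholm}, they form a sequence tending to $0$.

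For \eqref{weyl}, fix $k$, and take any finite union of disjoint bands and any $\eta>0$. The coefficients of $\mathfrak a$ are smooth on the compact set $I$. The one-dimensional Weyl law, which follows by Dirichlet--Neumann bracketing on short intervals, states that
\[
\lim_{\lambda\to0^+}\lambda\,n^-(\mathfrak a)=\frac{|k|}{\pi}\int_I\Bigl[T\Bigl(\frac{2\Phi}{T^2}+\eta\Bigr)_-\Bigr]^{1/2}dc .
\]
By Proposition \ref{prop-main}, this is a lower bound for $\liminf_{\lambda\to0^+}\lambda N_k(\lambda)$. Let $\eta\to0$, and then let the bands exhaust the complement of the critical level sets. Since the area element is $T\,dc\,ds$, monotone convergence gives \eqref{weyl}. \qed

\section{Instability of Stuart vortices and of flows with a saddle}\label{sec-appl}

\subsection{The discriminant of a Stuart vortex}
The function \eqref{stuart} has a nondegenerate saddle at $(0,0)$, a nondegenerate minimum at $(\pi,0)$, and no other critical points. It satisfies (H1).

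Consider the level set $\cosh y+\epsilon\cos x=A$. For $1-\epsilon<A<1+\epsilon$, it is a single closed curve around $(\pi,0)$. For $A>1+\epsilon$, it consists of two graphs over $\T$, which we call outer streamlines. Each of these curves is invariant under $r$, so (H2) holds.

Both $\Omega$ and $\gamma=2(1-\epsilon^2)e^{-2\psi}$ tend to $0$ as $|y|\to\infty$. The period $T$ stays bounded there, because $|\psi_y|\to1$. So (H3) holds as well.

\begin{lemma}\label{lem-stuart}
For $0<\epsilon<1$, we have $\Phi<0$ on every outer streamline.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat the graph in $y>0$. On it,
\[
\nabla\psi=A^{-1}(-\epsilon\sin x,\ \sinh y),\qquad \cosh y=A-\epsilon\cos x .
\]
Hence $q^2=Z(x)/A^2$, where
\[
Z(x)=A^2-1+\epsilon^2-2A\epsilon\cos x>0 .
\]
Write $\nabla\psi/q=(\sin\vartheta,\cos\vartheta)$ with $|\vartheta|<\pi/2$. Along the streamline, $\vartheta$ is a periodic function of $x$ with the sign of $-\sin x$. Moreover,
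\[
\kappa=(\cos\vartheta,-\sin\vartheta)\cdot\nabla\vartheta
\]
is the derivative of $\vartheta$ with respect to arc length, in the direction of increasing $x$. Integration by parts gives
\[
\oint\frac{\kappa}{q^2}\,dl=A^2\int_0^{2\pi}\frac{1}{Z}\frac{d\vartheta}{dx}\,dx
=2A^3\epsilon\int_0^{2\pi}\frac{\vartheta\sin x}{Z^2}\,dx<0 .
\]
Since $\Delta\psi>0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stuart}}
Theorem \ref{thm-general} and Lemma \ref{lem-stuart} give the result without the restriction \eqref{class}. It remains to carry out the argument within each symmetry class.

Let $V^\sigma\subset V$ be the closed subspace defined by \eqref{class}. The half-turn $(x,y)\mapsto(-x,-y)$ preserves $\psi$, the flow of $U$ and the orientation. Its action on vector fields therefore preserves both $Q_\lambda$ and $(\cdot,\cdot)_k$, and it commutes with $\Sigma$. It follows that $V^{1}$ and $V^{-1}$ are $\Sigma$-invariant, and that they are orthogonal for both forms. In particular, the kernel of the restriction of $Q_\lambda$ to $V^\sigma$ is $V^\sigma\cap\ker Q_\lambda$. Lemmas \ref{lem-odd} and \ref{lem-count} thus apply in $V^\sigma$, with $N_k$ counting only the modes in that class.

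Take a band $\mathcal A$ of outer streamlines in $y>0$. Extend $e$ to the disjoint band $-\mathcal A$ by
\[
e(-x,-y)=\sigma e(x,y),
\]
and use the same function $F$ on both bands. Then $u_F\in V_+\cap V^\sigma$. On $-\mathcal A$, the formulas for $\beta_{u_F}$ and $d_{u_F}$ in \eqref{uF} hold with the common factor $-\sigma$. So the integrals in \eqref{step1} and \eqref{gF} are doubled, and \eqref{step2} remains valid.

The proof of Proposition \ref{prop-main} now applies in $V^\sigma$, with $2\mathfrak a$ in place of $\mathfrak a$. By Lemma \ref{lem-stuart}, $\Phi<0$ on $\mathcal A$. The first part of the proof of Theorem \ref{thm-general} then gives the conclusion. \qed

\subsection{Proof of Theorem \ref{thm-saddle}}
Let $P$ be a saddle with $\Delta\psi(P)\ne0$, and normalize $\psi(P)=0$. For small $c\ne0$, let $\Gamma_c$ be a component of $\{\psi=c\}$ that passes within distance $O(|c|^{1/2})$ of $P$. It is a closed streamline. Since $\Delta\psi$ is constant along it,
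\begin{equation}\label{vortlimit}
\Delta\psi\big|_{\Gamma_c}\to\Delta\psi(P)\qquad\text{as }c\to0 .
\end{equation}

Fix small disjoint Morse neighborhoods of the saddles $P_j$ on the level $\{\psi=0\}$. Each local extremum of $\psi$ has a neighborhood filled by streamlines that remain in it. Hence, for small $c$, the curve $\Gamma_c$ stays away from all critical points other than the $P_j$. The part of $\Gamma_c$ outside the Morse neighborhoods therefore contributes $O(1)$ to $\oint_{\Gamma_c}\kappa q^{-2}\,dl$.

Near $P_j$, let $\varrho$ be the distance to $P_j$. Then $q\asymp\varrho$, and Taylor's formula gives
\[
\kappa q^3=\psi_{xx}\psi_y^2-2\psi_{xy}\psi_x\psi_y+\psi_{yy}\psi_x^2
=2\det\nabla^2\psi(P_j)\,\psi+O(\varrho^3).
\]
In Morse coordinates, each passage of $\Gamma_c$ through the neighborhood is a branch of a hyperbola, at distance comparable to $|c|^{1/2}$ from the origin. Along such a branch,
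\[
\int\varrho^{-5}\,dl\asymp|c|^{-2},\qquad \int\varrho^{-2}\,dl=O(|c|^{-1/2}).
\]
The number of passages is bounded, there is at least one, and $\det\nabla^2\psi(P_j)<0$ for every $j$. Consequently, for some constants $C,C'>0$,
\[
\operatorname{sgn}(c)\oint_{\Gamma_c}\frac{\kappa}{q^2}\,dl\le-\frac{C'}{|c|}+\frac{C}{|c|^{1/2}}<0
\]
when $|c|$ is small. Choose such a $c$ with the sign of $\Delta\psi(P)$. By \eqref{vortlimit}, $\Phi(\Gamma_c)<0$, and Theorem \ref{thm-general} applies. \qed

\end{document}
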